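\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tran}{^{\mathsf T}}
\newcommand{\define}{\triangleq}
\newcommand{\im}{\mathrm{i}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\wn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
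\newcommand{\bn}{\mathbf{n}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\gF}{\nabla\mathbf{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tPhi}{\widetilde\Phi}

\title{\bfseries On the Mixing-Time Dependence of Gradient Tracking\\
over Time-Varying Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the convergence of gradient tracking depends on the mixing
time $\tau$ of a time-varying network whose doubly stochastic weights have
self-weights bounded away from zero. The best available bounds need a
stepsize of order $\tau^{-2}$ and contain $\tau^3$ in the higher-order
stochastic term, whereas on a fixed symmetric network both dependences are
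linear. We show that the correct orders are $\tau^{-3/2}$ and $\tau^2$. The
upper bounds cover strongly convex, convex, and nonconvex costs and both
deterministic and random graphs. They follow from an exact convolution for
the tracker, whose kernel has an energy that telescopes. For the stepsize,
we give a sequence of undirected cycles on which every constant stepsize
above order $\tau^{-3/2}$ leads to divergence. Consequently, in the
classical bounded-connectivity model, the worst-case complexity of DIGing
with $N$ agents and condition number $\kappa$ is
$\Theta(\kappa N^3\ln(1/\epsilon))$, improving on
$\cO(\kappa^{3/2}N^4\ln(1/\epsilon))$. If the expected Laplacians remain
comparable to one fixed matrix, as in randomized gossip, a stepsize of order
$1/(\tau\sqrt{\ln\tau})$ is admissible. The stochastic factor $\tau^2$ is
unavoidable even in that case.
\end{abstract}

\section{Introduction}
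\label{sec:intro}

A group of $N$ agents seeks a solution of
\begin{equation}\label{eq:problem}
\min_{x\in\real^d}\ f(x)\define\frac1N\sum_{i=1}^Nf_i(x),
\qquad f_i(x)\define\Ex[F_i(x;\xi_i)].
\end{equation}
Agent $i$ can sample gradients of its own smooth cost $f_i$ only. At
iteration $k$ it averages with its current neighbors through a doubly
stochastic matrix $W_k$. Gradient tracking (GT)
\cite{xu2015,dilorenzo2016,nedic2017} is the standard way to solve
\eqref{eq:problem} with a constant stepsize when $W_k$ changes with $k$.
This paper is about how much those changes cost.

\subsection{Motivation and related work}

Let $\tau$ be the number of consecutive mixing steps needed to halve the
disagreement. For a fixed symmetric matrix, $\tau$ is of the order of the
inverse spectral gap. The network affects GT through two quantities. The
first is the largest usable stepsize $\alpha$, which sets the noiseless
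complexity. The second is the coefficient of $\alpha^2\sigma^2$ in the
error, where $\sigma^2$ is the gradient-noise variance. If this coefficient
is $\tau^q$, then about $N\tau^q$ iterations pass before a strongly convex
problem shows linear speedup.

Fixed networks are by now well understood. The classical stepsize
$\tau^{-2}$ and coefficient $\tau^3$ \cite{pu2021} improve to $\tau^{-1}$
and $\tau$, up to logarithms, for symmetric matrices whose spectrum stays
away from $-1$ \cite{koloskova2021,alghunaim2024}. Alghunaim, Cai, and Sayed
\cite{acs2026} recently wrote the disagreement as an exact convolution and
computed the energy of its kernel at each eigenvalue. This identifies which
spectra cause the cubic coefficient.

These arguments need a common eigenbasis, and \cite{koloskova2021} points
out that the extension to time-varying graphs is not straightforward. The
time-varying bounds have accordingly stayed at the classical orders.
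Nedi\'c, Olshevsky, and Shi \cite{nedic2017} proved that DIGing needs
$\cO(\kappa^{3/2}N^{4.5}\ln(1/\epsilon))$ iterations under bounded
connectivity, where $\kappa$ is the condition number. The strongest general
result we know is due to Alghunaim \cite{alghunaim2026}. It gives
$\cO(\kappa^{3/2}\tau^2\ln(1/\epsilon))$ iterations and the coefficient
$\tau^3$, and it lists random graphs and nonconvex costs as future work. The
coefficient $\tau^3$ also appears for sequences with finite-time consensus
\cite{nguyen2023}. On random graphs GT is known to converge
\cite{xu2018,pu2021}, but we know of no bound with the static dependence on
$\tau$. Better rates are available for modified algorithms that use
snapshots \cite{di2024} or acceleration \cite{kovalev2021,li2021}.

Three questions remain for GT itself. Can the linear dependence of the
static theory survive arbitrary changes of the graph? If not, what are the
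right exponents? Are random changes as harmful as worst-case ones?

\subsection{Contributions}

We call the weights \emph{lazy} if the self-weights are at least a positive
constant. All results below hold for DIGing and for its adapt-then-combine
variants.

\begin{itemize}
\item \emph{Kernel energy without eigenvalues.}
We take from \cite{acs2026} the idea of unrolling the recursion exactly and
bounding the gradient feedback and the noise by separate gains of the
kernel. In place of their eigenvalue formula we use a telescoping matrix
inequality that holds for every lazy sequence (Lemma~\ref{lem:energy}). It
yields the stepsize $\tau^{-3/2}$ and the coefficient $\tau^2$
(Theorem~\ref{thm:main}).

\item \emph{Sharpness of the exponent $3/2$.}
On a sequence of lazy cycles that differ only in their labeling, GT diverges
on a quadratic problem for every constant stepsize above order
$\tau^{-3/2}$ (Theorem~\ref{thm:step}). The static rate therefore does not
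extend to time-varying graphs, and the complexity under bounded connectivity
is $\Theta(\kappa N^3\ln(1/\epsilon))$ (Corollary~\ref{cor:classical}).

\item \emph{Nearly linear dependence for random gossip.}
For i.i.d.\ symmetric gossip, and for fluctuating weights on a fixed graph,
the static stepsize is admissible up to a factor $\sqrt{\ln\tau}$
(Theorem~\ref{thm:comparable}). We do not know whether this factor is
needed.

\item \emph{Sharpness of the quadratic noise factor.}
A finite-horizon lower bound for the average iterate shows that $\tau^2$
cannot be reduced, even for i.i.d.\ networks (Theorem~\ref{thm:noise}).
\end{itemize}

Both lower bounds concern the GT recursions with a constant stepsize. They
say nothing about other algorithms.

\paragraph{Organization.}
Section~\ref{sec:setup} gives the recursions and their exact solution.
Sections~\ref{sec:general} and~\ref{sec:comparable} contain the upper
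bounds, Section~\ref{sec:lower} the lower bounds, and
Section~\ref{sec:comparison} a comparison. The longer proofs are in
Appendices~\ref{app:gains}--\ref{app:noise}.

\paragraph{Notation.}
Bold letters are stacked vectors $\z=\col\{z_i\}_{i=1}^N\in\real^{Nd}$. An
$N\times N$ matrix acts on them through its Kronecker product with $I_d$,
while $\|\cdot\|_2$ and $\|\cdot\|_F$ refer to the $N\times N$ matrix. We
set $\Pi\define\one\one\tran/N$, $\bar z\define N^{-1}\sum_iz_i$, and
$\widehat\z\define(I-\Pi)\z$. The symbols $\lesssim$ and $\gtrsim$ hide
universal constants, $\widetilde\cO$ also hides logarithms, and $\im^2=-1$.

\section{Algorithm, assumptions, and error dynamics}
\label{sec:setup}

\subsection{Gradient-tracking recursions}

Let $\gF^k\define\col\{\nabla F_i(x_i^k;\xi_i^k)\}$. Starting from a
deterministic $\x^0=\one\otimes x^0$ and $\g^0=\gF^0$, the agents run
\begin{subequations}\label{eq:gt}
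\begin{align}
\x^{k+1}&=W_k\x^k-\alpha A_k\g^k,\label{eq:gt_x}\\
\g^{k+1}&=W_k\g^k+B_k(\gF^{k+1}-\gF^k).\label{eq:gt_g}
\end{align}
\end{subequations}
Either $A_k=I$ for all $k$ or $A_k=W_k$ for all $k$, and the same choice is
available for $B_k$. We put $b=0$ if $B_k=I$ and $b=1$ if $B_k=W_k$. The
pair $(A_k,B_k)=(I,I)$ is DIGing \cite{nedic2017}, $(W_k,I)$ is the method
of \cite{koloskova2021,acs2026,alghunaim2026}, and $(W_k,W_k)$ is that of
\cite{xu2015}.

\subsection{Assumptions}

For $k\geq t$, define $\Phi_{k,t}\define W_{k-1}\cdots W_t$, with
$\Phi_{t,t}=I$, and $\tPhi_{k,t}\define\Phi_{k,t}-\Pi$.

\begin{assumption}[Costs]\label{as:costs}
Each $f_i$ has an $L$-Lipschitz gradient, and $f^\star\define\inf f$ is
finite.
\end{assumption}

\begin{assumption}[Network]\label{as:network}
The matrices $W_k$ are nonnegative, doubly stochastic, and mutually
independent; they may be deterministic. There are an integer $\tau\geq1$ and
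a number $\nu\in[0,1/2]$ such that, for all $k\geq0$ and $z\in\real^N$,
\begin{equation}\label{eq:network}
\Ex\|\tPhi_{k+\tau,k}z\|^2\leq\tfrac14\|z\|^2,
\qquad \|W_k-\nu I\|_2\leq1-\nu\quad\text{almost surely}.
\end{equation}
We write $\beta\define\min\{1/\nu,\tau\}$, with $1/0=\infty$.
\end{assumption}

\begin{assumption}[Gradient noise]\label{as:noise}
The samples $\xi_i^k$ are mutually independent and independent of the
network. For every $x$, the vector $\nabla F_i(x;\xi_i^k)$ has mean
$\nabla f_i(x)$ and variance at most $\sigma^2$.
\end{assumption}

\begin{remark}[Meaning of $\nu$]\rm
The second condition in \eqref{eq:network} always holds with $\nu=0$. It
holds with $\nu>0$ if all self-weights are at least $\nu$, because
$(W_k-\nu I)/(1-\nu)$ is then doubly stochastic. It holds with $\nu=1/2$ for
symmetric $W_k\succeq0$. Lazy weights thus have $\beta=\cO(1)$.
\end{remark}

\subsection{Exact representation of the tracker}

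Let $\cF^k$ be generated by the matrices and samples with time index less
than $k$, so that $\x^k$ is $\cF^k$-measurable. Put
\[
\q^k\define\col\{\nabla f_i(x_i^k)\},\qquad
\bv^k\define\gF^k-\q^k,\qquad
M_{k,t}\define\Phi_{k,t+1}(I-W_t).
\]
For a sequence $\br=(\br^k)$, define the linear filter $\cT$ by
$\cT[\br]^0=\br^0$ and
$\cT[\br]^{k+1}=W_k\cT[\br]^k+B_k(\br^{k+1}-\br^k)$. Then
$\g=\cT[\q]+\cT[\bv]$.

\begin{lemma}[Exact convolutions]\label{lem:conv}
For every sequence $\br$ and every $k\geq0$,
\begin{subequations}
\begin{align}
\cT[\br]^k&=\br^k-\sum_{t<k}M_{k,t}\br^{t+b}\label{eq:conv_a}\\
&=\Phi_{k,0}\br^0+\sum_{t<k}\Phi_{k,t+1}B_t(\br^{t+1}-\br^t).
\label{eq:conv_b}
\end{align}
\end{subequations}
Moreover,
\begin{equation}\label{eq:dyn}
\bar g^k=\bar q^k+\bar v^k,\qquad
\bar x^{k+1}=\bar x^k-\alpha\bar g^k,\qquad
\widehat\x^k=-\alpha\sum_{t<k}\tPhi_{k,t+1}A_t\widehat\g^t.
\end{equation}
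\end{lemma}

\begin{proof}
For either value of $b$, the difference $\y^k=\cT[\br]^k-\br^k$ satisfies
$\y^0=0$ and $\y^{k+1}=W_k\y^k-(I-W_k)\br^{k+b}$. Iterating gives
\eqref{eq:conv_a}, and iterating the definition of $\cT$ gives
\eqref{eq:conv_b}. The first identity in \eqref{eq:dyn} follows from
$\Pi M_{k,t}=0$. For the others, apply $\Pi$ and $I-\Pi$ to
\eqref{eq:gt_x}.
\end{proof}

Formula \eqref{eq:conv_a} suits inputs that are small, and
\eqref{eq:conv_b} suits inputs that vary slowly.

\section{Analysis for arbitrary network sequences}
\label{sec:general}

\subsection{Energy and gains of the kernel}

Bounding the matrices $M_{k,t}$ one at a time gives a total energy of order
$\tau$. For lazy weights the energy is in fact bounded independently of
$\tau$.

\begin{lemma}[Telescoping energy]\label{lem:energy}
If $\nu>0$, then, almost surely, for all $j\leq k$,
\begin{equation}\label{eq:energy}
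\sum_{t=j}^{k-1}M_{k,t}M_{k,t}\tran
\preceq\frac{1-\nu}{\nu}\bigl(I-\Phi_{k,j}\Phi_{k,j}\tran\bigr)
\preceq\frac1\nu I.
\end{equation}
\end{lemma}

\begin{proof}
Write $W_t=\nu I+(1-\nu)U$ with $\|U\|_2\leq1$. Expanding gives the usual
inequality for averaged maps \cite{bauschke2017}:
\[
W_tW_t\tran+\frac{\nu}{1-\nu}(I-W_t)(I-W_t)\tran
=\nu I+(1-\nu)UU\tran\preceq I.
\]
Multiplying by $\Phi_{k,t+1}$ on the left and its transpose on the right,
we obtain
\[
M_{k,t}M_{k,t}\tran\preceq\frac{1-\nu}{\nu}
\bigl(\Phi_{k,t+1}\Phi_{k,t+1}\tran-\Phi_{k,t}\Phi_{k,t}\tran\bigr).
\]
The right side telescopes.
\end{proof}

Fix $K\geq0$ and $\gamma\in[1-1/(4\tau),1]$. For a random sequence $\z$,
define
\begin{equation}\label{eq:norm}
\wn{\z}^2\define\frac1N\sum_{k=0}^K\gamma^{-k}\Ex\|\z^k\|^2.
\end{equation}
When a formula in $k$ appears inside $\wn{\cdot}$, it denotes the
corresponding sequence. Under our assumptions all iterates have finite
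second moments.

\begin{lemma}[Network gains]\label{lem:gains}
Let Assumptions~\ref{as:costs}--\ref{as:noise} hold. Let $\z$ be a
deterministic vector and let each $\ba^t$ be $\cF^{t+1}$-measurable. Then
\begin{subequations}
\begin{align}
\wn{\tPhi_{k,0}\z}^2&\leq2\tau\|\widehat\z\|^2/N,\label{eq:gain0}\\
\wn{\textstyle\sum_{t<k}\tPhi_{k,t+1}\ba^t}&\leq3\tau\wn{\ba},
\label{eq:gain1}\\
\wn{\textstyle\sum_{t<k}M_{k,t}\ba^t}&\leq6\sqrt{\beta\tau}\,\wn{\ba},
\label{eq:gain2}\\
\Ex\|\textstyle\sum_{t<k}M_{k,t}\bv^{t+b}\|^2&\leq6\beta N\sigma^2
\qquad(k\geq0).\label{eq:gain3}
\end{align}
\end{subequations}
The term $\ba^K$ may be omitted from the right sides.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:gains}.
\end{proof}

The disagreement perturbs the gradients, the gradients enter the tracker
with gain $\sqrt{\beta\tau}$, and the tracker returns to the disagreement
with gain $\alpha\tau$. The product of these gains explains the exponent
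$3/2$.

\subsection{Weighted disagreement bound}

Define
\[
\cD_K\define\wn{\widehat\x}^2,\qquad
Q_K\define\sum_{k=0}^K\gamma^{-k}\Ex\|\bar q^k\|^2,\qquad
S_K\define\sum_{k=0}^K\gamma^{-k},\qquad
\varsigma_0^2\define\frac{\|\widehat\q^0\|^2}{N}.
\]
Since $\bar v^k$ is conditionally centered with variance at most
$\sigma^2/N$,
\begin{equation}\label{eq:gbar}
\sum_{k=0}^K\gamma^{-k}\Ex\|\bar g^k\|^2\leq Q_K+\sigma^2S_K/N.
\end{equation}

\begin{lemma}[Disagreement]\label{lem:disagreement}
Let Assumptions~\ref{as:costs}--\ref{as:noise} hold and set
$\Gamma\define\sqrt\beta\,\tau^{3/2}$. There are universal constants
$c_0,C_0>0$ such that $\alpha L\Gamma\leq c_0$ implies
\begin{equation}\label{eq:disagreement}
\cD_K\leq C_0\alpha^2\tau^2\bigl(\tau\varsigma_0^2+\beta\sigma^2S_K+Q_K\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:dyn} and \eqref{eq:gain1}, and by \eqref{eq:conv_a} and
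\eqref{eq:gain3},
\begin{equation}\label{eq:two_bounds}
\wn{\widehat\x}\leq3\alpha\tau\wn{\widehat\g},
\qquad
\wn{\cT[\bv]}\leq4\sigma\sqrt{\beta S_K}.
\end{equation}
Split $\q^k=\bh^k+\bu^k$ with $\bh^k\define\col\{\nabla f_i(\bar x^k)\}$.
Smoothness gives $\|\bu^k\|\leq L\|\widehat\x^k\|$ and
$\|\bh^{k+1}-\bh^k\|^2\leq N\alpha^2L^2\|\bar g^k\|^2$. For $\bu$, we use
\eqref{eq:conv_a} and \eqref{eq:gain2}:
\[
\wn{\cT[\bu]}\leq(1+6\sqrt{\beta\tau})L\wn{\widehat\x}
\leq21\alpha L\Gamma\wn{\widehat\g}.
\]
For $\bh$, we use \eqref{eq:conv_b}, \eqref{eq:gain0}, \eqref{eq:gain1}, and
\eqref{eq:gbar}:
\[
\wn{(I-\Pi)\cT[\bh]}\leq\sqrt{2\tau}\,\varsigma_0
+3\alpha\tau L\sqrt{Q_K+\sigma^2S_K/N}.
\]
Add the three contributions to $\wn{\widehat\g}$. If $c_0\leq1/42$, the
contribution of $\bu$ can be absorbed on the left, and $\alpha\tau L\leq1$.
Hence $\wn{\widehat\g}^2\lesssim\tau\varsigma_0^2+\beta\sigma^2S_K+Q_K$, and
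\eqref{eq:two_bounds} gives the claim.
\end{proof}

\subsection{Finite-horizon rates}

When $f$ has a minimizer $x^\star$, let
$\bar e_k\define\Ex\|\bar x^k-x^\star\|^2$. When the costs are
$\mu$-strongly convex, let $\kappa\define L/\mu$.

\begin{theorem}[Convergence over time-varying networks]\label{thm:main}
Let Assumptions~\ref{as:costs}--\ref{as:noise} hold. There is a universal
$c>0$ such that the following statements hold for all $K\geq1$ whenever
\begin{equation}\label{eq:stepsize}
0<\alpha\leq\frac{c}{L\Gamma},\qquad\Gamma=\sqrt\beta\,\tau^{3/2}.
\end{equation}
\begin{enumerate}
\item[(a)] Without convexity,
\[
\frac1K\sum_{k<K}\Ex\|\nabla f(\bar x^k)\|^2\lesssim
\frac{f(x^0)-f^\star}{\alpha K}+\frac{\alpha L\sigma^2}{N}
+\alpha^2\tau^2L^2\Bigl(\beta\sigma^2+\frac{\tau\varsigma_0^2}{K}\Bigr).
\]
\item[(b)] If every $f_i$ is convex and $f$ has a minimizer,
\[
\frac1K\sum_{k<K}\Ex[f(\bar x^k)-f^\star]\lesssim
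\frac{\bar e_0}{\alpha K}+\frac{\alpha\sigma^2}{N}
+\alpha^2\tau^2L\Bigl(\beta\sigma^2+\frac{\tau\varsigma_0^2}{K}\Bigr).
\]
\item[(c)] If every $f_i$ is $\mu$-strongly convex with $\mu>0$,
\[
\bar e_K\lesssim(1-\alpha\mu)^K\Bigl(\bar e_0+\frac{\varsigma_0^2}{L^2}\Bigr)
+\frac{\alpha\sigma^2}{\mu N}+\frac{\alpha^2\beta\tau^2L\sigma^2}{\mu}.
\]
If also $\sigma=0$, then
$\Ex\|\x^K-\one\otimes x^\star\|^2\leq C(1-\alpha\mu)^K$ for some $C$ that
does not depend on $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{corollary}[Transient times]\label{cor:transient}
In case (c) with $\sigma>0$, a stepsize tuned to $K$ gives
\begin{equation}\label{eq:tuned}
\bar e_K=\widetilde\cO\Bigl(\frac{\sigma^2}{\mu^2NK}
+\frac{\beta\tau^2L\sigma^2}{\mu^3K^2}\Bigr)
+\cO\bigl(R_0e^{-cK/(\kappa\Gamma)}\bigr),
\qquad R_0\define\bar e_0+\frac{\varsigma_0^2}{L^2}.
\end{equation}
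Linear speedup is reached after $\widetilde\cO(N\kappa\beta\tau^2)$
iterations. In cases (a) and (b), with the problem constants fixed, the rate
$\cO(1/\sqrt{NK})$ is reached after $\cO(N^3\beta^2\tau^4)$ iterations.
\end{corollary}

\begin{proof}
For (c), take $\alpha=\min\{c/(L\Gamma),\ln T/(\mu K)\}$ with
$T=\max\{e,\mu^2NKR_0/\sigma^2\}$, and note that $\Gamma\leq\beta\tau^2$.
For (a) and (b), the choice
$\alpha=\min\{c/(L\Gamma),\sqrt{N/K},(\beta\tau^2K)^{-1/3}\}$ gives the
bound $\cO\bigl((NK)^{-1/2}+(\beta\tau^2)^{1/3}K^{-2/3}+\Gamma/K\bigr)$.
\end{proof}

\section{Refined analysis for comparable Laplacians}
\label{sec:comparable}

Lemma~\ref{lem:disagreement} treats the gradient perturbation as an
arbitrary sequence. The perturbation is, however, a Lipschitz function of
the iterates, and this can be exploited when the network keeps a fixed
geometry on average.

\begin{assumption}[Comparable Laplacians]\label{as:comparable}
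The matrices $W_k$ are nonnegative, doubly stochastic, symmetric, positive
semidefinite, and mutually independent. There are a number $\varrho\geq1$
and a symmetric matrix $D\succeq0$, with $D\one=0$ and second smallest
eigenvalue $p>0$, such that
\begin{equation}\label{eq:comparable}
D\preceq I-\Ex W_k\preceq\varrho D\qquad\text{for all }k\geq0.
\end{equation}
\end{assumption}

I.i.d.\ pairwise averaging \cite{boyd2006}, i.i.d.\ random matchings, and
i.i.d.\ link failures with positive semidefinite weights satisfy this with
$\varrho=1$, provided the expected graph is connected. So does a fixed graph
whose expected edge weights fluctuate within a factor $\varrho$. Since
$W_k^2\preceq W_k$, we have $\Ex\|W_kz\|^2\leq(1-p)\|z\|^2$ for
$z\perp\one$. Assumption~\ref{as:network} therefore holds with
$\tau=\lceil2/p\rceil$, $\nu=1/2$, and $\beta=2$.

\begin{theorem}[Nearly linear dependence]\label{thm:comparable}
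Let Assumptions~\ref{as:costs}, \ref{as:noise}, and \ref{as:comparable} hold
and put $\tau=\lceil2/p\rceil$. Then Lemma~\ref{lem:disagreement},
Theorem~\ref{thm:main}, and \eqref{eq:tuned} remain valid, after adjusting
the universal constants, with $\beta=2$ and
\begin{equation}\label{eq:gamma2}
\Gamma=\varrho\,\tau\sqrt{\ln\tau}.
\end{equation}
In particular, with exact gradients and strongly convex costs, accuracy
$\epsilon$ takes $\cO(\kappa\varrho\tau\sqrt{\ln\tau}\,\ln(1/\epsilon))$
iterations as $\epsilon\to0$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:comparable}.
\end{proof}

The proof compares the tracker with the output of the fixed kernel
$(I-D)^\ell$. Their difference is controlled by a weighted sum of squared
gradient increments over all lags, which is a discrete half-order Sobolev
seminorm in time. A Lipschitz map increases this seminorm by at most its
Lipschitz constant. Half-order time regularity is a classical tool for
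parabolic equations with time-dependent coefficients \cite{kaplan1966}; the
argument given here is elementary.

\section{Lower bounds}
\label{sec:lower}

\subsection{Divergence above the stepsize
\texorpdfstring{$\tau^{-3/2}$}{tau to the -3/2}}

\paragraph{Construction.}
Let $N=2n$ with $n\geq3$, and label the agents $(1,i)$ and $(2,i)$ for
$i\in\mathbb Z_n$. Let $P_k$ replace the values at $(1,i)$ and $(2,i+k)$ by
their mean, for every $i$. For $\theta\in\{0,1/2\}$, set
\begin{equation}\label{eq:rr}
W_k=(1-\theta)P_k+\theta P_{k+1}.
\end{equation}
For $\theta=0$ this is a round-robin schedule of perfect matchings. For
$\theta=1/2$ every graph is a cycle through all $N$ agents, with self-weight
$1/2$ and edge weights $1/4$.

Let $\kappa_0\geq3$ be the universal constant fixed in
Appendix~\ref{app:step}. Assume $\kappa\geq\kappa_0$ and put
$\mu_0=L/\kappa_0$. For $s\in\{1,2\}$ and $y\in\real^3$, define
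\begin{equation}\label{eq:rr_costs}
f_{(s,i)}(y)=\frac\mu2y_1^2+\frac L2y_2^2+\frac{\mu_s}2y_3^2
+\Bigl(1_{\{i=0\}}-\frac1n\Bigr)y_3,
\qquad\mu_1=3\mu_0,\quad\mu_2=\mu_0.
\end{equation}
These costs are $L$-smooth and $\mu$-strongly convex, and $x^\star=0$. We
use exact gradients and $x^0=(1,1,0)$.

\begin{theorem}[Stepsize lower bound]\label{thm:step}
The networks \eqref{eq:rr} satisfy Assumption~\ref{as:network} with
$\tau=n^2$ and $\nu=1/2$. There is a universal $C_1$ such that, for the costs
\eqref{eq:rr_costs} and every variant of \eqref{eq:gt}, the iterates are
unbounded whenever $\alpha L\geq C_1\tau^{-3/2}$. Consequently, for every
$\alpha>0$,
\begin{equation}\label{eq:rate_lb}
\limsup_{k\to\infty}\|\x^k-\one\otimes x^\star\|^{2/k}
\geq1-\frac{2C_1}{\kappa\tau^{3/2}}.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:step}.
\end{proof}

\begin{corollary}[Bounded connectivity]\label{cor:classical}
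Consider deterministic doubly stochastic matrices with positive diagonals
and all nonzero entries at least $\eta$. Suppose that the union of the
graphs over each block $\{jB_0,\ldots,(j+1)B_0-1\}$ is strongly connected.
With exact gradients, strongly convex costs, and a suitable constant
stepsize, \eqref{eq:gt} brings all agents within accuracy $\epsilon$ in
\[
\cO\bigl(\eta^{-2}B_0^{3/2}\,\kappa N^3\ln(1/\epsilon)\bigr)
\]
iterations as $\epsilon\to0$. For fixed $B_0\geq1$ and $\eta\leq1/4$, large
even $N$, and $\kappa\geq\kappa_0$, the order $\kappa N^3\ln(1/\epsilon)$
cannot be improved by any constant stepsize.
\end{corollary}

\begin{proof}
Under these hypotheses each block multiplies the squared disagreement by at
most $1-\eta/(2N^2)$ \cite{nedic2009}. Hence Assumption~\ref{as:network}
holds with $\tau=\cO(B_0N^2/\eta)$ and $\nu=\min\{\eta,1/2\}$, and
Theorem~\ref{thm:main}(c) applies. The lower bound is \eqref{eq:rate_lb}
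with $\theta=1/2$.
\end{proof}

\paragraph{Discussion.}
A fixed lazy cycle admits a stepsize of order $1/(LN^2)$, up to a logarithm
\cite{koloskova2021}. Relabeling the same cycle at every iteration forces
the order $1/(LN^3)$. The reason is that, on a slow Fourier mode, the two
groups of agents rotate in opposite directions at angular speed $\varphi$,
while mixing damps the mode only at a rate of order $\varphi^2$. Unequal
curvatures split the double pole of GT by about $\sqrt{\alpha\mu_0\varphi}$,
which exceeds the damping once $\alpha\mu_0\gg\varphi^3$. Undirected graphs
thereby reproduce the complex modes that \cite{acs2026} studies on a
directed ring.

\subsection{Quadratic noise amplification}

\paragraph{Construction.}
Let $N\geq2$ and $m\geq4$. Each $W_k$ equals $\Pi$ or $I$. In the
\emph{periodic} model, $W_k=\Pi$ exactly when $m$ divides $k$. In the
\emph{random} model, $W_k=\Pi$ independently with probability $1/m$. The
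first satisfies Assumption~\ref{as:network} with $\tau=m$ and $\nu=1/2$. The
second satisfies Assumption~\ref{as:comparable} with $\varrho=1$ and
$\tau=2m$. That skipped communication amplifies the noise of GT was observed
in \cite{liu2023}.

To convert disagreement into bias, we use the piecewise quadratic cost of
\cite{acs2026}; a similar device appears in \cite{glasgow2022}. Let $d=1$,
$L=3\mu$, and
\begin{equation}\label{eq:noise_costs}
\nabla F_i(y;\xi)=2\mu y+\mu|y|+\xi,\qquad
\xi_i^k\sim\mathcal N(0,\sigma^2),\qquad x^0=-\sqrt{\bar e_0}.
\end{equation}
Here $x^\star=0$. Write $\rho\define1-2\alpha\mu$.

\begin{theorem}[Finite-horizon noise lower bound]\label{thm:noise}
In both models, for every variant of \eqref{eq:gt}, every
$0<\alpha\leq1/(Lm)$, and every $K\geq2m$,
\begin{equation}\label{eq:noise_lb}
\bar e_K\gtrsim\bar e_0\rho^{2K}
+\frac{\alpha\sigma^2}{\mu N}(1-\rho^{2K})
+\alpha^2m^2\sigma^2(1-\rho^{K-2m})^2.
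\end{equation}
If $K\geq4m$, then
\begin{equation}\label{eq:noise_lb_tuned}
\bar e_K\gtrsim\min\Bigl\{\bar e_0,\
\frac{\sigma^2}{\mu^2NK}+\frac{m^2\sigma^2}{\mu^2K^2}\Bigr\}.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:noise}.
\end{proof}

\paragraph{Discussion.}
The stepsize range contains those of Theorems~\ref{thm:main}
and~\ref{thm:comparable}. Within it, \eqref{eq:noise_lb_tuned} matches both
polynomial terms of \eqref{eq:tuned} up to logarithms, provided $\bar e_0$
is not smaller than these terms. The transient time $N\tau^2$ is thus sharp
for bounded $\kappa$ and $\beta$. We do not claim sharpness of the
dependence on $\beta$ or $\varrho$, or of the factor $\kappa$ in the noise
term.

\section{Comparison with prior analyses}
\label{sec:comparison}

A deterministic sequence that contracts by $\lambda<1$ over every window of
length $\tau_0$, as assumed in \cite{nedic2017,alghunaim2026}, satisfies
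Assumption~\ref{as:network} with $\tau=\tau_0\lceil1/(1-\lambda)\rceil$.
Table~\ref{tab:comparison} uses this conversion.

\begin{table}[ht]
\centering\small
\caption{Strongly convex costs with common $L$ and $\mu$. The time constant
multiplies $\ln(1/\epsilon)$ in the noiseless complexity. The noise factor
multiplies $\alpha^2L\sigma^2/\mu$. The last column is the time constant in
the model of Corollary~\ref{cor:classical} with $B_0$ and $\eta$ fixed.}
\label{tab:comparison}
\begin{tabular}{@{}llccc@{}}
\toprule
Result&Network&Time constant&Noise factor&Bounded connectivity\\
\midrule
\cite{koloskova2021}&fixed, symmetric, lazy&$\widetilde\cO(\kappa\tau)$
&$\widetilde\cO(\tau)$&--\\
\cite{nedic2017}&deterministic&--&--&$\kappa^{3/2}N^{4.5}$\\
\cite{alghunaim2026}&deterministic&$\kappa^{3/2}\tau^2$&$\tau^3$
&$\kappa^{3/2}N^4$\\
\midrule
Theorem~\ref{thm:main}&any ($\nu=0$)&$\kappa\tau^2$&$\tau^3$&--\\
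Theorem~\ref{thm:main}&lazy&$\kappa\tau^{3/2}$&$\tau^2$&$\kappa N^3$\\
Theorem~\ref{thm:comparable}&i.i.d., symmetric, $W_k\succeq0$
&$\kappa\tau\sqrt{\ln\tau}$&$\tau^2$&--\\
\midrule
Theorem~\ref{thm:step}&lazy cycles&$\Omega(\kappa\tau^{3/2})$&--
&$\Omega(\kappa N^3)$\\
Theorem~\ref{thm:noise}&periodic or i.i.d.&--&$\Omega(\tau^2)$&--\\
\bottomrule
\end{tabular}
\end{table}

For lazy weights, Corollary~\ref{cor:transient} shortens the transient times
of \cite{alghunaim2026} from $N\kappa\tau^3+\kappa^{3/2}\tau^2$ to
$N\kappa\tau^2$ for strongly convex costs, and from $N^3\tau^6$ to
$N^3\tau^4$ for convex costs. Unlike that work, we assume a common starting
point. On a fixed matrix, Theorem~\ref{thm:main} needs neither
diagonalizability nor an eigenvector condition number, although the spectral
bounds of \cite{acs2026} are sharper for symmetric matrices.

\section{Conclusion}

Changes in the graph have a real cost for gradient tracking, but a smaller
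one than earlier bounds suggested. With lazy weights, the worst-case
stepsize is of order $\tau^{-3/2}$ and the worst-case noise factor is of
order $\tau^2$. The loss in stepsize disappears, up to $\sqrt{\ln\tau}$,
when the expected Laplacians are comparable, while the loss in the noise
factor remains. Removing that logarithm and treating weights that are only
column stochastic are left open.

\appendix

\section{Proof of Lemma~\ref{lem:gains}}
\label{app:gains}

Bernoulli's inequality gives $\gamma^{-\tau}\leq4/3$. If $\z$ is
$\cF^t$-measurable, conditioning on successive windows and using
$\|W_k\|_2\leq1$ gives
\begin{equation}\label{eq:decay}
\Ex\|\tPhi_{k,t}\z\|^2\leq4^{-\lfloor(k-t)/\tau\rfloor}\Ex\|\widehat\z\|^2.
\end{equation}
Bound \eqref{eq:gain0} follows because
$\tau\sum_{j\geq0}4^{-j}(4/3)^{j+1}=2\tau$. For \eqref{eq:gain1}, index the
sum by the lag $\ell=k-1-t$. By Minkowski's inequality, the gain is at most
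\[
\sum_{\ell\geq0}2^{-\lfloor\ell/\tau\rfloor}\gamma^{-(\ell+1)/2}
\leq\tau\sum_{j\geq0}2^{-j}(4/3)^{(j+1)/2}\leq3\tau.
\]

We turn to \eqref{eq:gain2}. Note that $M_{k,t}=\tPhi_{k,t+1}(I-W_t)$. If
$\beta=\tau$, the claim follows from \eqref{eq:gain1} and
$\|I-W_t\|_2\leq2$. Suppose $\beta=1/\nu$, and let
\[
\bc^j\define\sum_{t=\max\{0,j-\tau\}}^{j-1}M_{j,t}\ba^t.
\]
This vector is $\cF^j$-measurable and has zero average. By
\eqref{eq:energy}, the block row formed by these $M_{j,t}$ has squared norm
at most $\beta$. Hence $\|\bc^j\|^2\leq\beta\sum_t\|\ba^t\|^2$ pathwise,
with the sum over the same window. Each $t$ lies in $\tau$ windows, so
$\wn{\bc}^2\leq(4/3)\beta\tau\wn{\ba}^2$. Now
\[
\sum_{t<k}M_{k,t}\ba^t=\sum_{j\geq0:\ j\tau<k}\tPhi_{k,k-j\tau}\bc^{k-j\tau}.
\]
By \eqref{eq:decay} and Minkowski's inequality, its norm is at most
$\sum_{j\geq0}2^{-j}(4/3)^{j/2}\wn{\bc}\leq3\sqrt{\beta\tau}\,\wn{\ba}$.

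Finally, condition on the whole network sequence. The blocks $v_i^t$ are
then centered and mutually uncorrelated, with second moments at most
$\sigma^2$. The left side of \eqref{eq:gain3} is therefore at most
$\sigma^2\sum_{t<k}\Ex\|M_{k,t}\|_F^2$. If $\nu>0$, taking the trace in
\eqref{eq:energy} bounds the sum by $N/\nu$. In all cases \eqref{eq:decay}
bounds it by $4N\sum_{\ell\geq0}4^{-\lfloor\ell/\tau\rfloor}\leq6N\tau$.
\qed

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

We combine \eqref{eq:disagreement} with standard descent inequalities, as in
\cite{koloskova2020,acs2026}. Choose $c\leq c_0$ so small that
\begin{equation}\label{eq:small}
\alpha\tau L\leq\tfrac14,\qquad C_0(\alpha\tau L)^2\leq\tfrac1{24}.
\end{equation}
Write $E_k\define\Ex\|\widehat\x^k\|^2/N$ and
$Z_K\define\tau\varsigma_0^2+\beta\sigma^2S_K$. Smoothness gives
$\Ex\|\bar q^k-\nabla f(\bar x^k)\|^2\leq L^2E_k$.

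\paragraph{Part (a).}
By smoothness and \eqref{eq:dyn},
\[
\Ex f(\bar x^{k+1})\leq\Ex f(\bar x^k)
-\frac\alpha2\Ex\|\nabla f(\bar x^k)\|^2-\frac\alpha4\Ex\|\bar q^k\|^2
+\frac{\alpha L^2}2E_k+\frac{\alpha^2L\sigma^2}{2N}.
\]
Sum over $k<K$ and apply \eqref{eq:disagreement} with $\gamma=1$ and horizon
$K-1$. By \eqref{eq:small}, the resulting term in $Q_{K-1}$ is at most
$\alpha Q_{K-1}/48$, so the negative term absorbs it. This proves (a).

\paragraph{Parts (b) and (c).}
Allow $\mu\geq0$, take $\gamma=1-\alpha\mu$, and put
$\tilde f_k\define\Ex f(\bar x^k)-f^\star$. Strong convexity between $x_i^k$
and $x^\star$, and smoothness between $x_i^k$ and $\bar x^k$, give
\[
\Ex\langle\bar x^k-x^\star,\bar q^k\rangle
\geq\tilde f_k+\frac\mu2\bar e_k-\frac L2E_k.
\]
Also $\Ex\|\bar q^k\|^2\leq4L\tilde f_k+2L^2E_k$. Expanding the square in
$\bar e_{k+1}$ and using $\alpha L\leq1/4$, we get
\[
\bar e_{k+1}\leq\gamma\bar e_k-\alpha\tilde f_k+\frac{3\alpha L}2E_k
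+\frac{\alpha^2\sigma^2}N.
\]
Let $\mathcal R_K\define\sum_{k\leq K}\gamma^{-k}\tilde f_k$. Inserting
$Q_K\leq4L\mathcal R_K+2L^2\cD_K$ into \eqref{eq:disagreement} and using
\eqref{eq:small} yields
\begin{equation}\label{eq:D_solved}
\cD_K\leq2C_0\alpha^2\tau^2Z_K+\frac{\mathcal R_K}{3L}.
\end{equation}
Multiply the recursion for $\bar e_k$ by $\gamma^{-k}$, sum, and use
\eqref{eq:D_solved}:
\begin{equation}\label{eq:master}
\gamma^{-K}\bar e_{K+1}+\frac\alpha2\mathcal R_K
\leq\bar e_0+3C_0\alpha^3\tau^2LZ_K+\frac{\alpha^2\sigma^2S_K}N.
\end{equation}
For $\mu=0$, this is (b) after replacing $K$ by $K-1$. For $\mu>0$, the
bounds $\gamma^KS_K\leq1/(\alpha\mu)$, $\gamma\geq3/4$, and
$\alpha\tau L\leq1$ give (c) in the same way. If $\sigma=0$, then
\eqref{eq:master} and \eqref{eq:D_solved} bound $\cD_K$ uniformly in $K$,
and $E_K\leq\gamma^K\cD_K$.
\qed

\section{Proof of Theorem~\ref{thm:comparable}}
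\label{app:comparable}

Appendix~\ref{app:main} uses only \eqref{eq:disagreement} and
\eqref{eq:small}. Since $\Gamma\gtrsim\tau$, it suffices to prove
\eqref{eq:disagreement}. Set
\[
D_k\define I-W_k,\qquad \bar D_k\define\Ex D_k,\qquad
\cE(\z)\define\langle\z,D\z\rangle,\qquad
\cE_k(\z)\define\langle\z,\bar D_k\z\rangle,
\]
and let $\Ex_k$ denote expectation given $\cF^k$. We have
$\gamma\geq1-p/8$, $D\preceq I$, and
$p\|\widehat\z\|^2\leq\cE(\z)\leq\cE_k(\z)\leq\varrho\,\cE(\z)$. For
$\cF^k$-measurable $\z$,
\begin{equation}\label{eq:dirichlet}
\Ex_k\|W_k\z\|^2\leq\|\z\|^2-\cE_k(\z),\qquad
\Ex_k\|D_k\z\|^2\leq\cE_k(\z).
\end{equation}
We also use that
$\sum_{k\leq K}\gamma^{-k}a_{k+1}\geq\gamma\sum_{k\leq K}\gamma^{-k}a_k$ for
every nonnegative sequence with $a_0=0$. Extend $\x^k=\x^0$ and $\q^k=\q^0$
to $k<0$, and define
\[
O_h\define\wn{\x^k-\x^{k-h}}^2,\qquad h\geq1.
\]
Since $B_t=I-bD_t$, formula \eqref{eq:conv_b} gives
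\begin{equation}\label{eq:split}
(I-\Pi)\cT[\q]^k=\tPhi_{k,0}\q^0+\w^k-b\sum_{t<k}M_{k,t}(\q^{t+1}-\q^t),
\end{equation}
where $\w^0=0$ and $\w^{k+1}=W_k\w^k+(I-\Pi)(\q^{k+1}-\q^k)$.

\paragraph{Step 1: Comparison with a fixed kernel.}
Let $\z^0=0$ and $\z^{k+1}=(I-D)\z^k+(I-\Pi)(\q^{k+1}-\q^k)$, and put
$\e^k\define\w^k-\z^k$. Both are $\cF^k$-measurable with zero average, and
\[
\e^{k+1}=\ba^k+D\z^k,\qquad
\ba^k\define W_k\e^k-D_k\z^k=\e^k-D_k(\e^k+\z^k).
\]
In an eigenbasis of $W_k$, convexity of the square gives
$\|\ba^k\|^2\leq\langle\e^k,W_k\e^k\rangle+\langle\z^k,D_k\z^k\rangle$. By
\eqref{eq:dirichlet} and $D\preceq I$,
\[
\Ex_k\|D^{1/2}\ba^k\|\leq2\cE_k(\e^k)^{1/2}+\cE_k(\z^k)^{1/2}.
\]
Expanding $\|\ba^k+D\z^k\|^2$, we obtain
\begin{align*}
\Ex_k\|\e^{k+1}\|^2
&\leq\|\e^k\|^2-\cE_k(\e^k)+4\cE_k(\e^k)^{1/2}\cE_k(\z^k)^{1/2}+4\cE_k(\z^k)\\
&\leq(1-p/2)\|\e^k\|^2+12\varrho\,\cE(\z^k).
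\end{align*}
Weighted summation gives $(3p/8)\wn{\e}^2\leq12\varrho\wn{D^{1/2}\z}^2$.
Since $p\wn{\z}^2\leq\wn{D^{1/2}\z}^2$,
\begin{equation}\label{eq:step1}
\wn{\w}^2\lesssim\frac\varrho p\wn{D^{1/2}\z}^2.
\end{equation}

\paragraph{Step 2: Reduction to increments.}
Let $J_s$ be the orthogonal projector onto the eigenspace of $D$ with
eigenvalue $s\in[p,1]$. Summation by parts gives
\[
J_s\z^k=\sum_{h\geq1}s(1-s)^{h-1}J_s(\q^k-\q^{k-h}).
\]
The weights sum to one, so Jensen's inequality yields
\[
s\|J_s\z^k\|^2\leq\sum_{h\geq1}s^2(1-s)^{h-1}\|J_s(\q^k-\q^{k-h})\|^2.
\]
Moreover, $s^2(1-s)^{h-1}\leq es^2e^{-sh}\leq6h^{-2}e^{-ph/2}$. Summing over
$s$ and using smoothness,
\begin{equation}\label{eq:step2}
\wn{D^{1/2}\z}^2\leq6L^2\sum_{h\geq1}h^{-2}e^{-ph/2}O_h.
\end{equation}

\paragraph{Step 3: Increments of the iterates.}
Young's inequality with parameter $p/4$ and \eqref{eq:dirichlet} give
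\[
\Ex_k\|\widehat\x^{k+1}\|^2\leq\|\widehat\x^k\|^2
-\frac34\cE_k(\widehat\x^k)+\frac{5\alpha^2}p\Ex_k\|\widehat\g^k\|^2.
\]
Let $Y\define N^{-1}\sum_{k\leq K}\gamma^{-k}\Ex\,\cE_k(\widehat\x^k)$.
Weighted summation and $(1-\gamma)\wn{\widehat\x}^2\leq Y/8$ show that
\begin{equation}\label{eq:Y}
Y\leq\frac{8\alpha^2}p\wn{\g}^2.
\end{equation}
Next, write \eqref{eq:gt_x} as
\[
\x^{k+1}=(I-D)\x^k+\bn^k+D^{1/2}\br^k-\alpha A_k\g^k,
\]
where $\bn^k\define(\bar D_k-D_k)\widehat\x^k$ and
$\br^k\define-(D^\dagger)^{1/2}(\bar D_k-D)\widehat\x^k$. The vectors
$\bn^k$ are martingale differences, and $\wn{\bn}^2\leq Y$ by
\eqref{eq:dirichlet}. The matrix $V=\bar D_k-D$ satisfies
$0\preceq V\preceq\varrho D$. Hence
$VD^\dagger V\preceq\varrho V\preceq\varrho\bar D_k$, and
$\wn{\br}^2\leq\varrho Y$.

On the eigenspace of $D$ with eigenvalue $s$, the input at time $k-1-\ell$
enters $\x^k-\x^{k-h}$ with the coefficient
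\[
\chi_\ell=\begin{cases}(1-s)^\ell,&\ell<h,\\
-\bigl(1-(1-s)^h\bigr)(1-s)^{\ell-h},&\ell\geq h.\end{cases}
\]
We have $|\chi_\ell|\leq1$. For $s\geq p$, since $\gamma-1+s\geq7s/8$,
\[
\sum_{\ell\geq0}\gamma^{-(\ell+1)}|\chi_\ell|
\leq\gamma^{-h}\bigl(1-(1-s)^h\bigr)\Bigl(\frac1s+\frac1{\gamma-1+s}\Bigr)
\leq3\gamma^{-h}\min\{h,1/s\}.
\]
For $s=0$ the sum is at most $h\gamma^{-h}$. On each eigenspace, apply
Minkowski's inequality to the inputs $\alpha A_k\g^k$ and $D^{1/2}\br^k$,
using $\sqrt s\min\{h,1/s\}\leq\sqrt h$ for the second. For the input
$\bn^k$, use orthogonality of martingale differences and
$\chi_\ell^2\leq|\chi_\ell|$. Adding the squared norms over the eigenspaces
and using \eqref{eq:Y}, we find
\begin{equation}\label{eq:step3}
O_h\lesssim\gamma^{-2h}\bigl(h^2\alpha^2\wn{\g}^2+h\varrho Y\bigr)
\lesssim\gamma^{-2h}\alpha^2\Bigl(h^2+\frac{h\varrho}p\Bigr)\wn{\g}^2.
\end{equation}

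\paragraph{Step 4: Absorption.}
Since $\gamma^{-1}\leq e^{p/7}$, we have
$\gamma^{-2h}e^{-ph/2}\leq e^{-ph/5}$. Combining \eqref{eq:step1},
\eqref{eq:step2}, and \eqref{eq:step3},
\[
\wn{\w}^2\lesssim\frac{\varrho\alpha^2L^2}p
\sum_{h\geq1}e^{-ph/5}\Bigl(1+\frac\varrho{ph}\Bigr)\wn{\g}^2
\lesssim\frac{\varrho^2\alpha^2L^2}{p^2}\ln\Bigl(\frac{10}p\Bigr)\wn{\g}^2
\lesssim(\alpha L\Gamma)^2\wn{\g}^2.
\]
By \eqref{eq:gain2} and \eqref{eq:step3}, the last term of \eqref{eq:split}
has squared norm at most $72\tau L^2O_1\lesssim(\alpha L\Gamma)^2\wn{\g}^2$.
Together with \eqref{eq:gain0}, \eqref{eq:two_bounds}, and \eqref{eq:gbar},
this gives
\[
\wn{\widehat\g}^2\lesssim\tau\varsigma_0^2+\sigma^2S_K
+(\alpha L\Gamma)^2\bigl(\wn{\widehat\g}^2+Q_K+\sigma^2S_K/N\bigr).
\]
When $\alpha L\Gamma$ is below a small universal constant, the term
$\wn{\widehat\g}^2$ on the right is absorbed. Then
\eqref{eq:disagreement} follows from \eqref{eq:two_bounds}.
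\qed

\section{Proof of Theorem~\ref{thm:step}}
\label{app:step}

\paragraph{Step 1: Fourier modes.}
For $j\in\{0,\ldots,n-1\}$, let $\varphi=\pi j/n$ and
$\zeta=e^{2\im\varphi}$. Mode $j$ consists of the vectors with value
$a_s\zeta^i$ at agent $(s,i)$. These subspaces are mutually orthogonal and
span $\mathbb C^N$. On the pair $(a_1,a_2)$, the matrix $P_k$ acts as
$\frac12\bigl[\begin{smallmatrix}1&\zeta^k\\\zeta^{-k}&1\end{smallmatrix}\bigr]$.
Use the coordinates $(a_1+a_2,a_1-a_2)/\sqrt2$, and put
\[
R(\psi)\define\begin{bmatrix}\cos\psi&\im\sin\psi\\
\im\sin\psi&\cos\psi\end{bmatrix},\qquad
\Delta\define\diag\{1,0\},\qquad
\Omega\define\diag\{\cos^2(\theta\varphi),\sin^2(\theta\varphi)\}.
\]
The matrices $R(\psi)$ are unitary and $R(\psi)R(\psi')=R(\psi+\psi')$. In
these coordinates $P_k$ acts as $R(k\varphi)\Delta R(-k\varphi)$. Hence, for
both values of $\theta$, the matrix $W_k$ acts as
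\[
R((k+\theta)\varphi)\,\Omega\,R(-(k+\theta)\varphi).
\]

On mode $0$, every $W_k$ removes the disagreement. On the other modes, a
product of $\ell$ consecutive matrices has norm at most
$\cos(\pi/n)^{\ell-1}$ if $\theta=0$, and at most $\cos(\pi/(2n))^{2\ell}$
if $\theta=1/2$. Since $\cos\psi\leq e^{-\psi^2/2}$ on $[0,\pi/2]$, both
bounds are below $1/2$ for $\ell=n^2$. The self-weights equal $1/2$, so
Assumption~\ref{as:network} holds as stated.

\paragraph{Step 2: A time-invariant system.}
The three coordinates in \eqref{eq:rr_costs} evolve separately. Consider the
third one, and fix $j\neq0$. The scaled Hessian acts on mode $j$ as
$H=\alpha\mu_0\bigl[\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\bigr]$,
which commutes with every $R(\psi)$. Write the components of $\x^k$ and
$\alpha\g^k$ in mode $j$ as $R((k+\theta)\varphi)X^k$ and
$R((k+\theta)\varphi)G^k$. With $R=R(\varphi)$, recursion \eqref{eq:gt}
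becomes
\[
RX^{k+1}=\Omega X^k-AG^k,\qquad
RG^{k+1}=\Omega G^k+BH(RX^{k+1}-X^k),
\]
where $A,B\in\{I,\Omega\}$. The linear terms in \eqref{eq:rr_costs} have the
same nonzero Fourier coefficient on both groups. Thus $X^0=0$ and
$G^0=g_0R(-\theta\varphi)e_1$, with $g_0\neq0$ and $e_1=(1,0)\tran$.

For large $|z|$, the series $X=\sum_kX^kz^{-k}$ and $G=\sum_kG^kz^{-k}$
satisfy, with $T\define zR-\Omega$,
\begin{equation}\label{eq:ztransform}
TX+AG=0,\qquad TG-BH(zR-I)X=g_0zR((1-\theta)\varphi)e_1.
\end{equation}

\paragraph{Step 3: An unstable pole.}
Suppose that $\delta\define\alpha\mu_0/\varphi^3$ lies in $[8,64]$. Set
\[
z=1+\varphi^2\omega,\qquad\Lambda=\diag\{\varphi,1\},\qquad
X=g_0\varphi^{-3}\Lambda^{-1}X',\qquad G=g_0\varphi^{-1}\Lambda^{-1}G'.
\]
Multiply the equations in \eqref{eq:ztransform} by
$\varphi^3\Lambda^{-1}/g_0$ and $\varphi\Lambda^{-1}/g_0$, respectively. We
have
\[
zR-I=\im\varphi\begin{bmatrix}0&1\\1&0\end{bmatrix}+\cO(\varphi^2),
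\qquad
H(zR-I)=\im\delta\varphi^4\begin{bmatrix}1&2\\2&1\end{bmatrix}+\cO(\varphi^5).
\]
The matrices $A$ and $B$ are diagonal and bounded, with first entry
$1+\cO(\varphi^2)$. The coefficients of the rescaled system are therefore
\begin{align*}
\Lambda^{-1}T\Lambda^{-1}&=T_0+\cO(\varphi^2),\qquad
T_0\define\begin{bmatrix}\omega-\frac12+\theta^2&\im\\\im&1\end{bmatrix},\\
\varphi^2\Lambda^{-1}A\Lambda^{-1}&=\Delta+\cO(\varphi^2),\\
\varphi^{-2}\Lambda^{-1}BH(zR-I)\Lambda^{-1}&=\im\delta\Delta+\cO(\varphi),\\
z\varphi\Lambda^{-1}R((1-\theta)\varphi)e_1&=e_1+\cO(\varphi^2).
\end{align*}
These estimates are uniform over $|\omega|\leq10$, $\delta\in[8,64]$, and the
finitely many choices of $\theta$, $A$, and $B$.

The limiting system is $T_0X'+\Delta G'=0$ and
$T_0G'-\im\delta\Delta X'=e_1$. Its second rows give $X'_2=-\im X'_1$ and
$G'_2=-\im G'_1$. With $w\define\omega+\frac12+\theta^2$, the first rows
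become $wX'_1+G'_1=0$ and $wG'_1-\im\delta X'_1=1$. By Cramer's rule, the
exact system thus has
\begin{equation}\label{eq:pole}
X'_1=\frac{-1+\cO(\varphi)}{w^2+\im\delta+\cO(\varphi)},
\end{equation}
where the numerator and the denominator are polynomials in $\omega$.

The polynomial $w^2+\im\delta$ vanishes at $w_\star=\sqrt\delta\,e^{-\im\pi/4}$,
and $\operatorname{Re}w_\star\geq2$. On the circle $|w-w_\star|=1$ its
modulus is at least $2\sqrt8-1$. The disk bounded by this circle lies in
$\{|\omega|\leq10,\ \operatorname{Re}\omega\geq1/4\}$. By Rouch\'e's
theorem, there is a universal $\varphi_0\in(0,1]$ such that, for
$\varphi\leq\varphi_0$, the denominator in \eqref{eq:pole} has a zero in the
disk and the numerator has none. The rational function $X$ then has a pole
with $|z|\geq1+\varphi^2/4$. Hence
$\limsup_k\|X^k\|^{1/k}\geq1+\varphi^2/4$, and the iterates are unbounded.

\paragraph{Step 4: All stepsizes.}
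Set $\kappa_0\define\max\{3,1/(4\varphi_0^3)\}$ and
$C_1\define8\pi^3\kappa_0$. In the first two coordinates all agents remain
equal, with values $(1-\alpha\mu)^k$ and $(1-\alpha L)^k$. If $\alpha L>2$,
the second coordinate diverges.

If $C_1n^{-3}\leq\alpha L\leq2$, then
$8(\pi/n)^3\leq\alpha\mu_0\leq8\varphi_0^3$. Let $j\geq1$ be the largest
integer with $8(\pi j/n)^3\leq\alpha\mu_0$. Then $\varphi\leq\varphi_0$, so
$j<n$, and $8\leq\delta\leq64$ because $j+1\leq2j$. Step 3 shows that the
third coordinate diverges.

Unbounded iterates satisfy \eqref{eq:rate_lb} trivially. In the remaining
case $\alpha L<C_1n^{-3}$, it follows from the first coordinate and
$(1-\alpha\mu)^2\geq1-2\alpha\mu$.
\qed

\section{Proof of Theorem~\ref{thm:noise}}
\label{app:noise}

The stepsize condition gives $2\alpha\mu\leq1/6$ and $\rho^m\geq1/3$. For a
vector $\z$, write $[\z]\define z_1-z_2$. Put
\[
a_k\define\Ex|[\x^k]|,\qquad
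\mathcal B_K\define\sum_{k<K}\rho^{K-1-k}a_k.
\]

\paragraph{Step 1: Reduction to $\mathcal B_K$.}
This step follows \cite{acs2026}. By \eqref{eq:dyn} and
\eqref{eq:noise_costs}, $\bar x^K=-\rho^K\sqrt{\bar e_0}-U+V$, where
\[
U=\frac{\alpha\mu}N\sum_{k<K}\rho^{K-1-k}\|\x^k\|_1\geq0,\qquad
V=-\alpha\sum_{k<K}\rho^{K-1-k}\bar v^k.
\]
The variable $V$ is centered Gaussian with variance at least
$\alpha\sigma^2(1-\rho^{2K})/(4\mu N)$. Since $\bar x^K\leq V$, we have
$\bar e_K\geq\Ex[V^21_{\{V\leq0\}}]=\Ex V^2/2$. Also,
$\bar e_K\geq(\Ex\bar x^K)^2\geq\bar e_0\rho^{2K}+(\Ex U)^2$. The agents are
exchangeable, so $\Ex U\geq\alpha\mu\mathcal B_K/2$. It remains to show that
$\alpha\mu\mathcal B_K\gtrsim\alpha m\sigma(1-\rho^{K-2m})$.

\paragraph{Step 2: One sample drives a whole interval.}
Condition on the network. Fix $k\geq m$, and suppose that the last averaging
before time $k$ occurs at $t=k-1-\ell$, with $1\leq\ell\leq m-1$. By
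\eqref{eq:conv_a}, $\g^j=\gF^j-(I-\Pi)\gF^{t+b}$ for $t<j<k$. Summing
\eqref{eq:gt_x} over these $j$ gives
\begin{equation}\label{eq:block}
[\x^k]+\alpha\sum_{j=t+1}^{k-1}[\q^j]
=[\x^{t+1}]+\alpha\ell[\q^{t+b}+\bv^{t+b}]-\alpha\sum_{j=t+1}^{k-1}[\bv^j],
\end{equation}
where $[\x^{t+1}]=-\alpha[A_t\g^t]$.

Condition also on the samples drawn before time $t+b$. The right side of
\eqref{eq:block} is then a constant plus a linear combination of the
independent Gaussians $[\bv^j]$ with $j\geq t+b$. In every variant, the
coefficient of $[\bv^{t+b}]$ is $\alpha\ell$ or $\alpha(\ell-1)$. A shift
cannot decrease the mean absolute value of a centered Gaussian. The right
side therefore has mean absolute value at least
$(2/\sqrt\pi)\alpha\sigma(\ell-1)\geq\alpha\sigma(\ell-1)$. The costs are
identical, so $|[\q^j]|\leq L|[\x^j]|$. Averaging over the network yields
\begin{equation}\label{eq:forcing}
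a_k+\alpha L\sum_{j=k-m}^{k-1}a_j\geq\alpha\sigma w_k,\qquad
w_k\define\sum_{\ell=1}^{m-1}(\ell-1)\,\pi_{k,\ell},
\end{equation}
where $\pi_{k,\ell}$ is the probability that the last averaging before $k$
occurs at $k-1-\ell$.

\paragraph{Step 3: Weighted accumulation.}
In the periodic model, each $\ell$ occurs once among any $m$ consecutive
indices $k$. In the random model,
$\pi_{k,\ell}=m^{-1}(1-1/m)^\ell\geq1/(em)$. In both, the sum of $w_k$ over
$m$ consecutive indices $k\geq m$ is at least
$(m-1)(m-2)/(2e)\geq m^2/15$.

Multiply \eqref{eq:forcing} by $\rho^{K-1-k}$ and sum over $m\leq k<K$. The
left side is at most $(1+\alpha Lm\rho^{-m})\mathcal B_K\leq4\mathcal B_K$.
On the right, keep the last $J=\lfloor K/m\rfloor-1$ blocks of length $m$.
Since $Jm\geq K-2m$ and $1-\rho^m\leq2\alpha\mu m$,
\[
4\mathcal B_K\geq\frac{\alpha\sigma m^2}{15}\sum_{j=1}^J\rho^{jm}
\geq\frac{\alpha\sigma m^2}{15}\cdot\frac{1-\rho^{K-2m}}{6\alpha\mu m}.
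\]
This proves \eqref{eq:noise_lb}.

Now let $K\geq4m$. If $\alpha\mu K\leq1$, then $\rho^{2K}\geq e^{-8}$, and
the first term of \eqref{eq:noise_lb} is of order $\bar e_0$. Otherwise
$\alpha>1/(\mu K)$ and $\rho^{2K}\leq\rho^{K-2m}\leq e^{-1}$, so the last two
terms give the second entry of the minimum in \eqref{eq:noise_lb_tuned}.
\qed

\end{document}
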